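\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\df}{\operatorname{def}}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\lo}{V_{\mathrm{lo}}}
\newcommand{\hi}{V_{\mathrm{hi}}}

\title{The critical window for maximum $F_5$-free subhypergraphs\\ of a random hypergraph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F_5=\{123,124,345\}$. Araujo, Balogh and Luo proved that, with high probability, every maximum $F_5$-free subhypergraph of $G^3(n,p)$ is tripartite if $p>C\sqrt{\log n}/n$ for a large constant $C$. We show that this property has a sharp threshold at $p=(3\sqrt{2\log n}-3+o(1))/n$, and we determine its probability up to $o(1)$ for all $p\gg n^{-2}$, including inside the critical window. The weaker property that \emph{some} maximum $F_5$-free subhypergraph is tripartite has a different, earlier window. In that window, the difference between the sizes of a largest $F_5$-free and a largest tripartite subhypergraph is asymptotically Poisson.
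\end{abstract}

\section{Introduction}

A $3$-uniform hypergraph is \emph{tripartite} if its vertices can be split into three parts so that every edge has one vertex in each part. Such a hypergraph contains no copy of the generalized triangle $F_5=\{123,124,345\}$. Write $\ex(G)$ and $t(G)$ for the largest number of edges in an $F_5$-free and in a tripartite subhypergraph of $G$, so that $\ex(G)\ge t(G)$. Frankl and F\"uredi \cite{FF} proved that equality holds for large complete hypergraphs.

From now on $G=G^3(n,p)$ is the binomial random $3$-uniform hypergraph on $[n]$. Logarithms are natural, and w.h.p.\ means with probability tending to $1$.

\paragraph{Previous results.}
Balogh, Butterfield, Hu and Lenz \cite{BBHL} proved that w.h.p.\ every maximum $F_5$-free subhypergraph of $G$ is tripartite if $p>K\log n/n$ for a large constant $K$. They also showed that this fails at $p=0.1\sqrt{\log n}/n$. To our knowledge, the best result so far is the following.

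\begin{known}[Araujo, Balogh and Luo \cite{ABL}]\label{thm:ABL}
There is a constant $C$ such that if $p>C\sqrt{\log n}/n$, then w.h.p.\ every maximum $F_5$-free subhypergraph of $G$ is tripartite.
\end{known}

For cliques in random graphs, the order of the analogous threshold was found by DeMarco and Kahn \cite{DK1,DK2}. The leading constant was found by Hoshen and Samotij \cite{HS} and Hoshen, Samotij and Zhukovskii \cite{HSZ}, for all nonbipartite, edge-critical, strictly $2$-balanced graphs. Hoshen \cite{Ho} recently did the same for the Fano plane. These results locate the threshold up to a factor $1+o(1)$. They do not cover $F_5$, which is not strictly balanced.

\paragraph{New results.}
We determine the leading constant for $F_5$, the lower-order terms, and the limiting probability in the critical window. Put
\[
d=\frac{pn}{3},\qquad \Lambda_0=\frac13\,n^2d\,e^{-d^2-2d},\qquad \Lambda_1=(d+1)^2\Lambda_0 .
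\]

\begin{theorem}\label{thm:main}
Let $p=p(n)\in[0,1]$ satisfy $pn^2\to\infty$.
\begin{enumerate}
\item[(i)] The probability that every maximum $F_5$-free subhypergraph of $G$ is tripartite is $e^{-\Lambda_1}+o(1)$.
\item[(ii)] The probability that $\ex(G)=t(G)$ is $e^{-\Lambda_0}+o(1)$. If $\Lambda_0\to\lambda<\infty$, then $\ex(G)-t(G)$ converges in distribution to a Poisson variable with mean $\lambda$.
\end{enumerate}
\end{theorem}

Substituting into the formulas for $\Lambda_0$ and $\Lambda_1$ gives the following.

\begin{corollary}
Fix $\eps>0$ and $c\in\mathbb R$. The probability that every maximum $F_5$-free subhypergraph of $G$ is tripartite tends to
\[
\begin{cases}
0 & \text{if } n^{-2}\ll p\le (3\sqrt{2\log n}-3)/n,\\[2pt]
\exp\bigl(-\tfrac{2\sqrt2}{3}e^{1-c}\bigr) & \text{if } p=\bigl(3\sqrt{2\log n+\frac32\log\log n+c}-3\bigr)/n,\\[2pt]
1 & \text{if } p\ge (3\sqrt{2\log n}-3+\eps)/n .
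\end{cases}
\]
If $p=\bigl(3\sqrt{2\log n+\frac12\log\log n+c}-3\bigr)/n$, then $\P(\ex(G)=t(G))\to\exp\bigl(-\frac{\sqrt2}{3}e^{1-c}\bigr)$.
\end{corollary}

Between the two windows, w.h.p.\ $G$ has both tripartite and non-tripartite maximum $F_5$-free subhypergraphs. We also determine how badly the property fails for each smaller constant.

\begin{theorem}\label{thm:below}
Let $p=c\sqrt{\log n}/n$ with $0<c<3\sqrt2$ fixed. Then w.h.p.\ $\ex(G)-t(G)=n^{2-c^2/9+o(1)}$. Moreover, w.h.p., for every maximum $F_5$-free $H\subseteq G$, the least number of edges whose deletion makes $H$ tripartite is $n^{2-c^2/9+o(1)}$.
\end{theorem}

\paragraph{Outline and credit.}
Fix a partition into three equal parts. About $dn^2/3$ edges $xx'v$ of $G$ have $x,x'$ in one part and $v$ in another. To add such an edge to the crossing edges without creating an $F_5$, it suffices to delete one edge from each crossing pair $\{xyz,x'yz\}$, and all crossing edges containing $xv$ or $x'v$. This cost is approximately Poisson with mean $d^2+2d$. So $\Lambda_j$ is approximately the expected number of edges of cost at most $j$. We must show that this calculation remains valid for a \emph{maximum} cut, and that there are no other obstructions.

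Section~\ref{sec:few} shows that a maximum $F_5$-free subhypergraph has few non-crossing edges. It adapts an exposure argument of DeMarco and Kahn \cite[Section~5]{DK1}, and treats exceptional vertices in the spirit of \cite{BBHL,ABL}. Section~\ref{sec:core} shows that all nearly maximum cuts agree on a large core, and finds a binomial random hypergraph inside the edges crossing this core. Cores, and the use of Harris's inequality with them, come from \cite{DK2}. Studying large cuts by adding or resampling a few edges comes from \cite{BPS,HSZ}. Section~\ref{sec:cheap} counts the edges of cost at most $1$, and Section~\ref{sec:only} shows that they are the only obstruction. Section~\ref{sec:end} completes the proofs.

\section{Preliminaries}\label{sec:pre}

We use Chernoff's and Harris's inequalities, Strassen's theorem that stochastic domination can be realized by a coupling \cite{St}, Theorem~\ref{thm:ABL}, and the next two results.

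\begin{known}[Samotij {\cite[Theorem 1.8]{Sa}}]\label{thm:stab}
For every $\delta>0$ there are $C,\eps>0$ such that if $p\ge C/n$, then w.h.p.\ every $F_5$-free subhypergraph of $G$ with at least $(\frac29-\eps)p\binom n3$ edges can be made tripartite by deleting at most $\delta pn^3$ edges.
\end{known}

\begin{known}[see {\cite[Chapter 2]{BHJ}}]\label{thm:poi}
Let $X=\sum_a I_a$, where the indicators $I_a$ are decreasing functions of a common family of independent random variables, and $\E X>0$. The total variation distance between $X$ and the Poisson law with mean $\E X$ is at most $\operatorname{Var}X/\E X-1+2\max_a\E I_a$.
\end{known}

We identify graphs and hypergraphs with their edge sets. The \emph{link} of a vertex $x$ is the set of pairs $yz$ such that $xyz$ is an edge (of $G$, unless stated otherwise). Let $S=\{S_1,S_2,S_3\}$ consist of three disjoint vertex sets. We write $K_S$ for the set of triples with one vertex in each $S_i$, and $W_S=W\cap K_S$ for a hypergraph $W$. A triple is \emph{$S$-skew} if it has two vertices in one $S_i$ and the third in another. A pair inside one $S_i$ is \emph{internal}. A \emph{cut} is a partition $\pi$ of $[n]$ into three parts. Its \emph{deficit} in $W$ is $t(W)-|W_\pi|$, and $\df(\pi)$ denotes its deficit in $G$. Cuts of deficit $0$ are \emph{maximum}.

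Until Section~\ref{sec:end} we assume, for an arbitrary constant $C_0$, that
\begin{equation}\label{eq:range}
1/100\le d\le C_0\sqrt{\log n}.
\end{equation}
We take $n$ large and put $\Delta=\log n/\sqrt{\log\log n}$.

\begin{lemma}\label{lem:typ}
There is a constant $C_1$ such that, with probability $1-O(n^{-5})$, the following hold.
\begin{enumerate}
\item[(T1)] Every pair lies in at most $\Delta$ edges. The links of any two vertices share at most $C_1\log n$ pairs.
\item[(T2)] Let $x$ be a vertex and let $Y,Z\subseteq[n]\setminus\{x\}$ be disjoint. There are $p|Y||Z|+O(n\sqrt d)$ edges $xyz$ with $y\in Y$ and $z\in Z$. At most $3d|Y|+O(n\sqrt d)$ edges contain $x$ and meet $Y$.
\item[(T3)] For every $S$, if $K$ is $K_S$ or the set of $S$-skew triples, then $|G\cap K|=p|K|+O(n^{3/2}\sqrt d)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A given pair lies in more than $\Delta$ edges with probability at most $(3ed/\Delta)^\Delta=n^{-\omega(1)}$. The intersection of two links has binomial size with mean $O(\log n)$. In (T2) there are $e^{O(n)}$ binomial variables with means $O(dn)$, and in (T3) there are $e^{O(n)}$ with means $O(dn^2)$. Apply Chernoff's inequality and the union bound.
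\end{proof}

We call $G$ \emph{typical} if (T1)--(T3) hold. In a typical $G$, each edge lies in $O(\log^2n)$ copies of $F_5$ by (T1), and $t(G)=dn^2/9+O(n^{3/2}\sqrt d)$ by (T3). A cut with a part of size $n/3+a$ has $|K_\pi|\le n^3/27-a^2n/12$. Hence, in a typical $G$,
\begin{equation}\label{eq:bal}
\text{every part of a cut $\pi$ has size } n/3+O\bigl(n^{3/4}+\sqrt{\df(\pi)/d}\,\bigr).
\end{equation}

If $\xi$ is a sum of independent indicators and $0<\theta\le1$, then
\begin{equation}\label{eq:tail}
\P(\xi\le b)\le\theta^{-b}\,\E\theta^{\xi}\le\theta^{-b}e^{-(1-\theta)\E\xi}.
\end{equation}

Finally, we will use the following \emph{exposure principle}. Let $E$ be a fixed set of triples. Let $\Phi$ be a set of triples that is determined by $G\cap E$ and is always disjoint from $E$. Then $G'=G\setminus\Phi$ determines $\Phi$, since $G'\cap E=G\cap E$. Conditionally on $G'$, the set $G\cap\Phi$ is a $p$-random subset of $\Phi$.

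\section{There are few non-crossing edges}\label{sec:few}

In this section we also assume that $d^2\ge c_0\log n$ for a constant $c_0>0$. Then $\Delta=o(d^2)$, and a typical $G$ has maximum degree at most $4dn$. Fix $\gamma>0$ and put
\[
\rho=n^{\gamma/2}e^{-d^2},\qquad q_*=n^{2+\gamma}e^{-d^2}.
\]
Choose a constant $\eta\in(0,1)$ with $(2\eta+\eta\log(1/\eta))C_0^2\le\gamma/2$. By \eqref{eq:tail} with $\theta=\eta$, every binomial variable $\xi$ satisfies
\begin{equation}\label{eq:rho}
\E\xi\ge(1-\eta)qd^2\quad\Longrightarrow\quad\P(\xi\le\eta qd^2)\le\rho^q .
\end{equation}
Let $\eps>0$ be a constant that is sufficiently small in terms of $\eta,c_0,C_1$. Call a graph \emph{sparse} if its maximum degree is at most $\eps/p$.

Let $P=xx'$ be an internal pair of a cut $\pi$. A \emph{conflict} of $P$ is a pair of edges $\{xyz,x'yz\}\subseteq G_\pi$. Let $\ell_\pi(P)$ be the number of conflicts of $P$. Different conflicts of $P$ share no edge. If $G$ is typical and $xx'u\in G$, then at most $\Delta$ conflicts of $P$ use the vertex $u$. Each of the others forms a copy of $F_5$ with $xx'u$.

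\begin{lemma}\label{lem:overlap}
W.h.p.\ the following holds for every cut $\pi$ and every sparse graph $Q$ inside one part of $\pi$. Among the conflicts of the pairs in $Q$, at most $\eta d^2|Q|/4$ share an edge with another such conflict.
\end{lemma}

\begin{proof}
Fix a vertex $x$ and a set $Y\not\ni x$ of size $s$, where $1\le s\le\eps/p$. Put $\alpha=ps\le\eps$. For each pair $yz$ in the link of $x$ that avoids $Y$, let $\xi_{yz}$ be the number of $w\in Y$ with $wyz\in G$. Let $W(x,Y)$ be the sum of those $\xi_{yz}$ that are at least $2$. The number of conflicts to be bounded is at most $\sum_xW(x,N_Q(x))$. So it suffices to show that w.h.p.\ $W(x,Y)\le\eta d^2s/8$ for all $x$ and $Y$.

Condition on the link of $x$, and assume that it has at most $4dn$ pairs. The $\xi_{yz}$ are independent with law $\mathrm{Bin}(s,p)$, so
\[
\E\,\alpha^{-W(x,Y)/2}\le\Bigl(1+\sum_{i\ge2}\frac{\alpha^{i/2}}{i!}\Bigr)^{4dn}\le e^{4dn\alpha}=e^{12d^2s}.
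\]
By Markov's inequality, the bound fails with probability at most $e^{12d^2s}\alpha^{\eta d^2s/16}\le\alpha^{\eta d^2s/32}$, as $\eps$ is small. There are at most $(3ed/\alpha)^s\le\alpha^{-\eta d^2s/64}$ sets $Y$ of size $s$. Also $\alpha^s\le p$, because $(ps)^s$ decreases for $1\le s\le 1/(ep)$. The total failure probability is therefore at most $n^2p^{\eta d^2/64}+o(1)=o(1)$.
\end{proof}

A cut can be chosen so that given pairs have few conflicts. The next lemma shows that such a cut has large deficit.

\begin{lemma}\label{lem:DK}
W.h.p.\ the following holds. If all parts of a cut $\pi$ have size at least $(1-\eps)n/3$, and $Q$ is a sparse bipartite graph inside one part with $|Q|\ge q_*$, then
\[
\df(\pi)+\sum_{P\in Q}\ell_\pi(P)>\eta d^2|Q| .
\]
\end{lemma}

\begin{proof}
Fix $Q$ with $q$ edges, and a bipartition $(X,Y)$ of its non-isolated vertices. Call a cut \emph{admissible} if its parts have size at least $(1-\eps)n/3$ and one of them contains $X\cup Y$. We may assume that such a cut exists. Let
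\[
\Phi=\{xyz:\ x\in X,\ y,z\notin X\cup Y,\ x'yz\in G\text{ for some }x'\in N_Q(x)\}.
\]
This set is determined by the edges that avoid $X$, so the exposure principle applies. Put $G'=G\setminus\Phi$. Choose, as a function of $G'$, an admissible cut $\sigma$ that maximizes $|G'_\sigma|$. Let $\xi=|G\cap\Phi_\sigma|$. For every admissible $\pi$,
\[
|G_\pi|\le|G'_\pi|+\sum_{P\in Q}\ell_\pi(P)\qquad\text{and}\qquad t(G)\ge|G'_\sigma|+\xi\ge|G'_\pi|+\xi .
\]
Thus $\df(\pi)+\sum_{P\in Q}\ell_\pi(P)\ge\xi$ for all admissible $\pi$ simultaneously.

Suppose that $G$ is typical, and let $x\in X$ have degree $s\le\eps n/(3d)$ in $Q$. By (T1), (T2) and inclusion--exclusion, the number of triples of $\Phi_\sigma$ containing $x$ is at least
\[
s(1-3\eps)dn/3-s^2C_1\log n\ge(1-\eta)s\,dn/3 .
\]
So typicality implies the event $p|\Phi_\sigma|\ge(1-\eta)qd^2$, which is determined by $G'$. By \eqref{eq:rho}, the probability that $G$ is typical and the assertion fails for $Q$ is at most $\rho^q$. For $q\ge q_*$ there are at most $(2n^2/q_*)^q$ graphs with $q$ edges. The union bound gives $\sum_{q\ge1}(2n^{-\gamma/2})^q=o(1)$.
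\end{proof}

Call $(H,\pi)$ \emph{optimal} if $H$ is a maximum $F_5$-free subhypergraph of $G$ and $\pi$ is a cut that maximizes $|H_\pi|$. For such a pair we write $B=H\setminus K_\pi$ and $M=G_\pi\setminus H$. We write $J$ for the graph of internal pairs of $\pi$ that lie in an edge of $B$. Then
\begin{equation}\label{eq:id}
0\le\ex(G)-t(G)=|B|-|M|-\df(\pi).
\end{equation}

\begin{proposition}\label{prop:few}
W.h.p.\ every optimal $(H,\pi)$ has $|B|\le d^2q_*$.
\end{proposition}

\begin{proof}
Put $\beta=\eps\eta/2000$. W.h.p.\ $G$ has the following property.
\begin{enumerate}
\item[$(*)$] Let $x$ be a vertex, let $Y\not\ni x$ have size at least $\beta n$, and let $T$ be a set of at least $dn/200$ pairs in the link of $x$, all avoiding $Y$. Then there are at least $\beta d^2n/200$ edges $wyz$ with $w\in Y$ and $yz\in T$.
\end{enumerate}
Indeed, given a link with at most $4dn$ pairs, there are $e^{O(dn)}$ choices of $(Y,T)$. Each count is binomial with mean at least $3\beta d^2n/200$, so it is too small with probability $e^{-\Omega(d^2n)}$.

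Assume $(*)$, typicality, and the conclusions of Lemmas~\ref{lem:overlap} and~\ref{lem:DK}. By Theorem~\ref{thm:stab} we may also assume that $|B|=o(dn^2)$. By \eqref{eq:id}, both $|M|$ and $\df(\pi)$ are $o(dn^2)$. By \eqref{eq:bal}, the parts of $\pi$ have size $(1+o(1))n/3$.

\emph{Step 1: vertices in few crossing edges.} Let $\lo$ be the set of vertices that lie in fewer than $dn/100$ edges of $H_\pi$. By (T2), each of them lies in at least $0.3dn$ edges of $M$. Hence $|M|\ge dn|\lo|/10$, and in particular $|\lo|=o(n)$.

Moving $x\in\lo$ to another part cannot increase $|H_\pi|$. So at most $2dn/100$ edges of $H$ consist of $x$, another vertex of its part, and a vertex of a different part. In total there are at most $|M|/5$ such edges. By (T2), the number of edges with at least two vertices in $\lo$ is $o(dn)|\lo|=o(|M|)$.

\emph{Step 2: vertices of large degree in $J$.} Let $\hi$ be the set of vertices outside $\lo$ with degree at least $\beta n$ in $J$. Let $X\subseteq\hi$ lie inside one part, with
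\[
|X|\le s_1:=\lfloor dn/(200C_1\log n)\rfloor=\Theta(n/d).
\]
For $x\in X$, let $T_x$ be the set of pairs $yz$ with $xyz\in H_\pi$ that lie in the link of no other vertex of $X$. These sets are disjoint, and $|T_x|\ge dn/200$ by (T1).

By $(*)$ there are at least $\beta d^2n/200$ edges $wyz$ with $w\in N_J(x)$ and $yz\in T_x$. All but $\Delta n$ of them form an $F_5$ with $xyz$ and an edge of $B$ containing $xw$, and so belong to $M$. Different $x$ give different edges, so $|M|\ge\beta d^2n|X|/300$. Since $|M|=o(dn^2)$, this rules out $|X|=s_1$. We may therefore take $X$ to be the intersection of $\hi$ with any part. It follows that $|\hi|=O(|M|/(d^2n))$, and so $o(|M|)$ edges meet $\hi$.

\emph{Step 3: the remaining edges.} Let $J'$ be obtained from $J$ by deleting $\lo\cup\hi$. Every edge of $B$ not counted in Steps 1 and 2 contains a pair of $J'$. Since $|M|\le|B|$, at least half of the edges of $B$ contain such a pair.

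Let $Q_0$ be a maximal sparse subgraph of $J'$. Every pair of $J'\setminus Q_0$ contains a vertex of degree $\lfloor\eps/p\rfloor$ in $Q_0$, and there are at most $8d|Q_0|/(\eps n)$ such vertices. Each has fewer than $\beta n$ neighbours in $J$. By (T2), at most $4\beta dn$ edges contain it together with one of these neighbours. Therefore
\[
|B|/2\le(\Delta+32\beta d^2/\eps)|Q_0|\le\eta d^2|Q_0|/50 .
\]
Choose a bipartite $Q\subseteq Q_0$ inside one part, with $|Q|\ge|Q_0|/6$. Then $|B|\le\eta d^2|Q|/4$.

For each $P\in Q$, all but $\Delta$ of the conflicts of $P$ contain an edge of $M$. Lemma~\ref{lem:overlap} now gives
\[
|M|\ge\sum_{P\in Q}\ell_\pi(P)-(\Delta+\eta d^2/4)|Q| .
\]
If $|Q|\ge q_*$, then \eqref{eq:id} and Lemma~\ref{lem:DK} give $|B|\ge|M|+\df(\pi)>\eta d^2|Q|/2$, a contradiction. Hence $|Q|<q_*$ and $|B|\le d^2q_*$.
\end{proof}

\section{The core and a coupling}\label{sec:core}

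In this section and the next we assume only \eqref{eq:range}. Put $D=\lfloor n^{0.01}\rfloor$.

For a hypergraph $W$ on $[n]$, let $\cC_k(W)$ be the family of cuts of deficit at most $k$ in $W$. Call two vertices equivalent if they lie in the same part of every cut in $\cC_k(W)$. We say that $W$ is \emph{$k$-rigid} if
\begin{itemize}
\item all parts of all cuts in $\cC_k(W)$ have size within $n^{0.8}$ of $n/3$, and
\item three of the equivalence classes have size at least $n/3-n^{0.9}$.
\end{itemize}
These three classes form the \emph{$k$-core} of $W$. They lie in different parts of every cut in $\cC_k(W)$.

Adding or deleting an edge changes each deficit by at most one. So $|W\triangle W'|\le D$ implies $\cC_k(W')\subseteq\cC_{k+D}(W)$. This gives the following nesting property.
\begin{enumerate}
\item[(N)] If $W$ is $(k+D)$-rigid and $|W\triangle W'|\le D$, then $W'$ is $k$-rigid. The classes of the $(k+D)$-core of $W$ are contained in distinct classes of the $k$-core of $W'$.
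\end{enumerate}

\begin{lemma}\label{lem:rigid}
$G$ is $3D$-rigid with probability $1-O(n^{-0.1})$.
\end{lemma}

\begin{proof}
Fix a maximum cut $\sigma(W)$ of every hypergraph $W$. Let $v$ be a uniformly random vertex, and put $m=n^{0.1}$ and $r=m/\binom{n-1}2$. Let $T$ contain each non-edge of $G$ through $v$ independently with probability $r$. Put $G^+=G\cup T$, $\sigma=\sigma(G)$ and $\sigma^+=\sigma(G^+)$. Let $g$ be the deficit of $\sigma$ in $G^+$. Since $|G_{\sigma^+}|\le|G_\sigma|$,
\[
0\le g\le|T_{\sigma^+}|-|T_\sigma| .
\]

We first show that $\E g$ is small. By \eqref{eq:bal} and (T1), $\E|T_\sigma|\ge2m/9-O(mn^{-1/4})$. Let $f_v(W)$ be the degree of $v$ in $W_{\sigma(W)}$, and put $p^+=p+r(1-p)$. Given $v$ and $G^+$, each edge of $G^+$ through $v$ belongs to $T$ with probability $(p^+-p)/p^+\le r/p$. Hence
\[
\E|T_{\sigma^+}|\le(r/p)\,\E f_v(G^+).
\]
We have $\E f_v(G)=3\E t(G)/n=dn/3+O(\sqrt{dn})$ and $\E f_v(G)^2=O(d^2n^2)$. Given $v$, the likelihood ratio $L$ of the law of $G^+$ with respect to that of $G$ satisfies
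\[
\E(L(G)-1)^2=\Bigl(1+\frac{(p^+-p)^2}{p(1-p)}\Bigr)^{\binom{n-1}2}-1=O\Bigl(\frac{m^2}{dn}\Bigr).
\]
By Cauchy--Schwarz, $\E f_v(G^+)\le dn/3+O(m\sqrt{dn})$. So $\E|T_{\sigma^+}|\le2m/9+O(m^2n^{-1/2})$, and
\begin{equation}\label{eq:g}
\E g=O(n^{-0.15}).
\end{equation}

Write $\pi[u]$ for the part of $\pi$ containing $u$. Call $u$ \emph{flexible} if $|\sigma[u]\setminus\pi[u]|\ge n/10$ for some $\pi\in\cC_{3D}(G)$. Suppose that $G$ is typical and that $v$ is flexible, with witness $\pi$. Every triple of $K_\pi$ containing $v$ and a vertex of $\sigma[v]\setminus\pi[v]$ lies outside $K_\sigma$. So $\Omega(n^2)$ non-edges through $v$ lie in $K_\pi\setminus K_\sigma$. By \eqref{eq:bal} and (T1), the number in $K_\sigma\setminus K_\pi$ is the same up to $O(n^{7/4})$.

Given such $G$ and $v$, the variable $|T_\pi|-|T_\sigma|$ is therefore a difference of independent binomials, with mean $o(1)$ and variance $\Theta(m)$. By the central limit theorem it exceeds $\sqrt m$ with probability $\Omega(1)$. Since $g\ge|T_\pi|-|T_\sigma|-3D$ and $D=o(\sqrt m)$, we get $\E[g\mid G,v]=\Omega(n^{0.05})$. By \eqref{eq:g},
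\[
\P(G\text{ is typical and }v\text{ is flexible})=O(n^{-0.2}).
\]
By Markov's inequality, with probability $1-O(n^{-0.1})$, $G$ is typical and has at most $n^{0.9}/2$ flexible vertices.

Assume this. Let $\pi\in\cC_{3D}(G)$ and let $u,w$ be vertices that are not flexible. If $\sigma[u]=\sigma[w]$, then $\pi[u]$ and $\pi[w]$ each contain more than half of this set, so $\pi[u]=\pi[w]$. If $\sigma[u]\ne\sigma[w]$, then $\pi[u]\ne\pi[w]$, since otherwise this part would have size at least $2n/3-n/5-o(n)$, contrary to \eqref{eq:bal}. So all cuts in $\cC_{3D}(G)$ partition the non-flexible vertices in the same way. Together with \eqref{eq:bal}, this shows that $G$ is $3D$-rigid.
\end{proof}

From now on $S=\{S_1,S_2,S_3\}$ is the $D$-core of $G$. If $G$ is not $D$-rigid, we take all $S_i$ to be empty. ``Skew'' will mean $S$-skew. Put
\[
U=[n]\setminus(S_1\cup S_2\cup S_3),\qquad G_0=G\setminus K_S,\qquad\cF=(\cC_D(G),G_0).
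\]
The data $\cF$ determine $S$, all skew edges of $G$, and all edges of $G$ that meet $U$.

\begin{lemma}\label{lem:couple}
On an extension of the probability space there is a random hypergraph $R\subseteq G_S$ that, conditionally on $\cF$, is a $p$-random subset of $K_S$.
\end{lemma}

\begin{proof}
Fix a possible value $(\cC,G_0)$ of $\cF$. The conditional law of $G_S$ is that of a $p$-random set $W\subseteq K_S$ conditioned on the event $\cC_D(G_0\cup W)=\cC$. This event is increasing in $W$. Indeed, a triple of $K_S$ crosses every cut in $\cC$, including every maximum cut. Adding it leaves the deficits of the cuts in $\cC$ unchanged and decreases no other deficit. By Harris's inequality, the conditional law stochastically dominates that of a $p$-random subset of $K_S$. Strassen's theorem provides the coupling.
\end{proof}

Call a value of $\cF$ \emph{good} if it arises from some typical $D$-rigid hypergraph. W.h.p.\ $\cF$ is good. All conditional estimates below are uniform over good values of $\cF$.

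\section{Counting cheap edges}\label{sec:cheap}

Let $e=xx'v$ be a skew triple with internal pair $xx'$. Let $W\subseteq K_\sigma$ for some maximum cut $\sigma$ of $G$. The \emph{cost} $c_W(e)$ is the number of pairs $yz$ avoiding $e$ with $xyz,x'yz\in W$, plus the number of edges of $W$ that contain $xv$ or $x'v$. We claim that
\begin{equation}\label{eq:cost}
\text{$W\cup\{e\}$ can be made $F_5$-free by deleting at most $c_W(e)$ edges of $W$.}
\end{equation}
Indeed, every copy of $F_5$ in $W\cup\{e\}$ uses $e$. If $e$ plays the role of $123$ or $124$, the copy contains an edge of $W$ through $xv$ or $x'v$. If $e$ plays the role of $345$, then the vertices $3,4$ lie in the same part of $\sigma$. The other two edges are then $xyz$ and $x'yz$, with $yz$ avoiding $e$.

For $j\in\{0,1\}$ define
\begin{align*}
X_j&=\#\{\text{skew }e\in G:\ c_R(e)\le j\},\\
Y_j&=\#\{\text{skew }e\in G:\ c_{G_\sigma}(e)\le j\text{ for every maximum cut }\sigma\}.
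\end{align*}
Since $R\subseteq G_\sigma$, we have $Y_j\le X_j$. We find the distribution of $X_j$, and then transfer it to $Y_j$ by comparing expectations. Put $\kappa_j=(d+1)^{2j}e^{-d^2-2d}$, so that $\Lambda_j=\kappa_jdn^2/3$.

\begin{lemma}\label{lem:X}
We have $\E X_j=(1+o(1))\Lambda_j$. If $\Lambda_j\to\infty$, then $X_j/\Lambda_j\to1$ in probability. If $\Lambda_j\to\lambda<\infty$, then $X_j$ is asymptotically Poisson with mean $\lambda$, and w.h.p.\ the edges it counts are pairwise disjoint.
\end{lemma}

\begin{proof}
Condition on a value of $\cF$ for which $G$ is $D$-rigid. For a skew edge $e$, the cost $c_R(e)$ is a sum of independent indicators. Each has mean at most $p$, and the total mean is $d^2+2d+o(1)$. Hence $\P(c_R(e)\le j\mid\cF)=(1+o(1))\kappa_j$. If $\cF$ is good, there are $(1+o(1))pn^3/9=(1+o(1))dn^2/3$ skew edges by (T3), so $\E[X_j\mid\cF]=(1+o(1))\Lambda_j$. Atypical $G$ have probability $O(n^{-5})$, so the same estimate holds for $\E X_j$. This also settles the case $\Lambda_j\to0$.

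Now assume that $\Lambda_j=\Omega(1)$ and condition on a good $\cF$. We bound the expected number of ordered pairs of distinct skew edges $e,f$ that both have cost at most $j$.

\emph{Disjoint edges.} Drop from $c_R(e)$ the terms that involve a triple meeting $f$, and vice versa. The remaining sums are independent and have means $d^2+2d+o(1)$. These pairs contribute at most $(1+o(1))\Lambda_j^2$.

\emph{Intersecting edges with different internal pairs.} By (T1) there are at most $n^{3+o(1)}$ such pairs $(e,f)$. Consider the pairs $yz$ that avoid $e\cup f$ and are counted in the first term of $c_R(e)$ or of $c_R(f)$. These events are independent for different $yz$. For a given $yz$, being counted in both has probability at most $p^3$. So the expected number of such $yz$ is $2d^2-o(1)$. There are at most two of them with probability at most $n^{o(1)}e^{-2d^2}$. As $\Lambda_j=n^{2+o(1)}e^{-d^2}$, the contribution is at most $n^{-1+o(1)}\Lambda_j^2$.

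\emph{Edges $xx'v$ and $xx'v'$ with the same internal pair $xx'$.} There are $O(\Delta dn^2)$ such pairs. Count the pairs $yz$ avoiding $e\cup f$ with $xyz,x'yz\in R$. Add the number of edges $xvz$, $x'vz$, $xv'z$, $x'v'z$ of $R$ with $z\notin e\cup f$. This is a sum of independent indicators with mean $d^2+4d+o(1)$, and it must be at most $2$. The contribution is $O(\Lambda_je^{-2d}\log^3n)$. This is $o(\Lambda_j^2)$, because either $d^2\ge\log n$ or $\Lambda_j\ge n^{1-o(1)}$.

Thus $\E[X_j(X_j-1)\mid\cF]\le(1+o(1))\Lambda_j^2$, and intersecting pairs contribute $o(\Lambda_j^2)$. If $\Lambda_j\to\infty$, apply Chebyshev's inequality. If $\Lambda_j\to\lambda\in(0,\infty)$, apply Theorem~\ref{thm:poi}, noting that the events $c_R(e)\le j$ are decreasing in $R$.
\end{proof}

\begin{lemma}\label{lem:Y}
We have $\E Y_j\ge(1-o(1))\Lambda_j$. Consequently $\E(X_j-Y_j)=o(\Lambda_j)$.
\end{lemma}

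\begin{proof}
By Chernoff's inequality, w.h.p.\ $|R|\ge dn^2/9-O(dn^{1.9})$ and $R$ has maximum degree at most $dn/3+O(dn^{0.8})$. So w.h.p.\ $|G_S\setminus R|\le t(G)-|R|=O(dn^{1.9})$, and all but $o(n)$ vertices $u$ satisfy
\begin{equation}\label{eq:deg}
\deg_{G_S}(u)\le dn/3+dn^{0.95}.
\end{equation}
The definition of $G_S$ is invariant under relabelling the vertices. Hence any given vertex satisfies \eqref{eq:deg} w.h.p.

Fix distinct vertices $x,x',v$, put $e=xx'v$, and let
\[
\Phi=\{e\}\cup\{xvz,\ x'vz:\ z\notin e\}\cup\{xyz:\ y,z\notin e,\ x'yz\in G\}.
\]
The exposure principle applies with $E=\{x'yz:y,z\notin e\}$. Put $G'=G\setminus\Phi$. If $G'$ is $2D$-rigid, let $S'$ be its $2D$-core, and let $\Psi$ be the set of triples of $\Phi$ with a vertex outside this core. Let $\cE$ be the following event, which is determined by $G'$:
\begin{itemize}
\item $G'$ is $2D$-rigid, and $e$ is $S'$-skew with internal pair $xx'$;
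\item $p|\Phi_{S'}|\le d^2+2d+n^{-0.04}$, \ $p|\Psi|\le n^{-0.04}$, \ and \ $p|\Phi|\le\log^2n$.
\end{itemize}

We claim that $\P(\cE)\ge2/9-o(1)$. W.h.p.\ $G$ is typical and $3D$-rigid, and $x'$ satisfies \eqref{eq:deg}. By symmetry, with probability $2/9-o(1)$ we also have that $x,x'$ lie in one class of the $3D$-core and $v$ lies in another. Assume all this. By (T1), $|G\cap\Phi|\le D$. So (N) gives the first condition, and also shows that the classes of $S'$ lie in distinct classes of $S$. Hence
\[
|\Phi_{S'}|\le2(n/3+n^{0.8})+\deg_{G_S}(x'),\qquad|\Psi|\le3n^{0.9}(\Delta+2),\qquad|\Phi|\le n(\Delta+2).
\]
These bounds give the second condition, which proves the claim.

Condition on $G'$ satisfying $\cE$. The sets $\{e\}$, $\Phi_{S'}$ and $\Psi$ are disjoint. So with probability at least $(1-o(1))p\kappa_j$, all of the following hold: $e\in G$, \ $|G\cap\Phi_{S'}|\le j$, \ $G\cap\Psi=\emptyset$, and $G$ contains at most $D-2$ other triples of $\Phi$.

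In that case (N) shows that $G$ is $D$-rigid and that $e$ is skew with internal pair $xx'$. Moreover, every maximum cut $\sigma$ of $G$ has the classes of $S'$ in different parts. Hence
\[
c_{G_\sigma}(e)\le|G\cap\Phi_\sigma|=|G\cap\Phi_{S'}|\le j .
\]
Summing over the $(1+o(1))n^3/2$ choices of $(\{x,x'\},v)$ gives $\E Y_j\ge(1-o(1))\kappa_jpn^3/9=(1-o(1))\Lambda_j$.
\end{proof}

\section{Cheap edges are the only obstruction}\label{sec:only}

In this section we assume \eqref{eq:range} and $\Lambda_0=O(1)$. Then
\begin{equation}\label{eq:crit}
n^2e^{-d^2}=O(e^{2d})=n^{o(1)}.
\end{equation}
We apply Section~\ref{sec:few} with $\gamma=0.001$ and the corresponding $\eta$. Thus $\rho\le n^{-2+\gamma}$ and $d^2q_*\le D$.

Put $\Gamma=G_0\cup R\subseteq G$. Call a pair $P=xx'$ \emph{poor} if, for some ordering $i,j,k$ of $1,2,3$, we have $P\subseteq S_i\cup U$ and at most $\eta d^2$ pairs $(y,z)\in S_j\times S_k$ satisfy $xyz,x'yz\in\Gamma$.

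The \emph{zone} $Z(P)$ of a pair $P$ consists of $P$ and the vertices of all copies of $F_5$ in $\Gamma$ in which one edge contains $P$ and every edge meets $P$. If $G$ is typical, then $|Z(P)|\le\log^4n$.

\begin{lemma}\label{lem:poor}
W.h.p.\ the following hold.
\begin{enumerate}
\item[(a)] No poor pair meets $U$ or lies in an edge of $G$ that meets $U$.
\item[(b)] The poor pairs are pairwise disjoint.
\item[(c)] Every zone meets at most four poor pairs. The zone of a poor pair meets no other poor pair.
\end{enumerate}
\end{lemma}

\begin{proof}
We first exclude poor pairs inside $U$. Here $R$ provides no randomness, so we use the exposure principle. Fix $x,x'$, and put $\Phi=\{xyz:\ y,z\notin\{x,x'\},\ x'yz\in G\}$ and $G'=G\setminus\Phi$. Let $\cE$ be the following event, determined by $G'$: the hypergraph $G'$ is $2D$-rigid, $x$ and $x'$ lie outside its $2D$-core $S'$, and each of the three sets
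\[
\Phi_{jk}=\{xyz\in\Phi:\ y\in S'_j,\ z\in S'_k\}\qquad(j<k)
\]
has $p|\Phi_{jk}|\ge(1-\eta)d^2$.

Suppose that $G$ is typical and $3D$-rigid, so that $|G\cap\Phi|\le D$. By (N), $\cE$ forces $x$ to lie outside the $3D$-core of $G$. Symmetry and Lemma~\ref{lem:rigid} therefore give $\P(\cE)=O(n^{-0.1})$. On the other hand, if $xx'$ is a poor pair inside $U$, then (N) and (T2) show that $\cE$ holds and that $|G\cap\Phi_{jk}|\le\eta d^2$ for some $j<k$. By \eqref{eq:rho}, this has probability at most $3\rho\,\P(\cE)=o(n^{-2})$. So w.h.p.\ no poor pair lies inside $U$.

For the rest of the proof, condition on a good $\cF$. Consider a pair with one vertex in $S_i$ and the other in $S_i\cup U$. The count in the definition of a poor pair is binomial with mean $(1+o(1))d^2$; when one vertex lies in $U$, this uses (T2). So the pair is poor with probability at most $\rho$. Only $O(\Delta n^{1.9})$ pairs meet $U$ or lie in an edge that meets $U$. This proves (a). In particular, w.h.p.\ every poor pair lies inside a class of $S$.

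Let $x,x',x''\in S_i$ be distinct. The number of pairs that lie in the $R$-link of $x$ and in the $R$-link of at least one of $x',x''$ is binomial with mean $(2+o(1))d^2$. By \eqref{eq:rho}, the pairs $xx'$ and $xx''$ are both poor with probability at most $\rho^2=o(n^{-3})$. This proves (b).

For (c), fix a pair $P$ and reveal the edges of $R$ that meet $P$. This determines $Z(P)$ and whether $P$ is poor. We may assume that $|Z(P)|\le\log^4n$. Consider $r\le3$ disjoint pairs, each inside a class of $S$ and disjoint from $P$. For each of them, count only those $yz$ that avoid $P$ and all $r$ pairs. These counts are independent binomials with means $(1+o(1))d^2$, so all $r$ pairs are poor with probability at most $\rho^r$. Thus $Z(P)$ meets $r$ such poor pairs with probability at most
\[
(\rho n\log^4n)^r\le n^{-0.9r}.
\]
Taking $r=3$ and summing over $P$, we find that w.h.p.\ every $Z(P)$ meets at most two poor pairs disjoint from $P$. By (b), at most two poor pairs meet $P$ itself. Taking $r=1$ and summing over the pairs $P$ inside the classes, the second assertion fails with probability at most $n^2\rho\,n^{-0.9}+o(1)=o(1)$.
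\end{proof}

For a pair $P$ inside a class of $S$, let $N(P)$ be the set of vertices $v$ such that $P\cup\{v\}$ is a skew edge of $G$. Let $\emptyset\ne I\subseteq N(P)$. A \emph{$(P,I)$-copy} is a copy of $F_5$ formed by an edge $P\cup\{v\}$ with $v\in I$ and two edges of $R$ that meet $P$. Let $\tau(P,I)$ be the least size of a subset of $R$ that contains an edge of every $(P,I)$-copy.

\begin{lemma}\label{lem:tau}
W.h.p.\ every poor pair $P$ satisfies
\begin{align*}
\tau(P,I)&\ge|I|+1&&\text{for all }I\subseteq N(P)\text{ with }|I|\ge2,\\
\tau(P,\{v\})&\ge\min\{2,\,c_R(P\cup\{v\})\}&&\text{for all }v\in N(P).
\end{align*}
\end{lemma}

\begin{proof}
Condition on a good $\cF$. Fix $P=xx'$ inside a class, say $S_1$, and put $N=N(P)$. Then $|N|\le\Delta$. The $R$-links $A$ and $A'$ of $x$ and $x'$ are independent $p$-random bipartite graphs between $S_2$ and $S_3$.

Call $P$ \emph{tangled} if the multigraph $A+A'$ contains one of the following:
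\begin{itemize}
\item a path with at most three edges between two distinct vertices of $N$;
\item a double edge with an endpoint in $N$ or adjacent to $N$.
\end{itemize}
By the union bound this has probability $O(\Delta^2(p+np^2+n^2p^3))=n^{-1+o(1)}$. Being tangled is increasing in $R$, and being poor is decreasing. By Harris's inequality, the expected number of tangled poor pairs is at most $n^{1+o(1)}\rho=o(1)$.

Let $\ell$ be the number of common edges of $A-N$ and $A'-N$. An edge $vz\in A$ with $v\in N$ and $z\notin N$ is \emph{live} if $z$ lies in an edge of $A'-N$, and \emph{dead} otherwise. Define live and dead edges of $A'$ symmetrically. Let $a(v)$ and $h(v)$ be the total numbers of live and dead edges at $v$.

Suppose that $P$ is not tangled. Then
\begin{equation}\label{eq:local}
c_R(P\cup\{v\})=\ell+a(v)+h(v)\qquad\text{and}\qquad\tau(P,I)\ge\ell+\sum_{v\in I}a(v).
\end{equation}
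The equality holds because no double edge meets $N$ and no edge lies inside $N$. For the inequality, note that each common edge $yz$ gives a copy $\{xyz,x'yz,xx'v\}$, for any $v\in I$. Each live edge $vz\in A$ with $v\in I$ has a partner $zy\in A'-N$, and gives the copy $\{xvx',xvz,x'zy\}$. The same applies with $A$ and $A'$ exchanged. These copies share no edge of $R$. Indeed, partners avoid $N$, no live edge or partner is part of a double edge, and two live edges with the same partner would give a path with at most three edges between distinct vertices of $N$.

By \eqref{eq:local}, it suffices to show that w.h.p.\ neither of the following occurs for any $P$:
\begin{enumerate}
\item[(1)] $\ell+\sum_{v\in I}a(v)\le|I|$ for some $I\subseteq N$ with $|I|\ge2$;
\item[(2)] $\ell+a(v)\le1$ and $h(v)\ge1$ for some $v\in N$.
\end{enumerate}

Reveal $A-N$ and $A'-N$. The number of isolated vertices on either side of either graph is binomial with mean at most $ne^{-d}$. Let $\mathcal I$ be the event that the two graphs have at most $ne^{-d/2}$ isolated vertices in total. It fails with probability $n^{-\omega(1)}$. Given graphs satisfying $\mathcal I$, the variables $a(v)$ and $h(v)$, for $v\in N$, are independent binomials with
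\[
\E a(v)=2d+o(1),\qquad\E h(v)\le3de^{-d/2}.
\]
Also, $\ell$ is binomial with mean $d^2+o(1)$. Take $\theta=d^{-2}$ and $|I|=b\ge1$. As in \eqref{eq:tail},
\[
\P\Bigl(\mathcal I,\ \ell+\sum_{v\in I}a(v)\le b\Bigr)\le\theta^{-b}\,\E[\theta^\ell]\,e^{-(1-\theta)b(2d-o(1))}\le3e^{-d^2}(2d^2e^{-2d})^b .
\]
There are at most $n^2\Delta^b$ choices of $(P,I)$. By \eqref{eq:crit}, event (1) occurs for some $P$ with probability at most
\[
o(1)+O(e^{2d})\sum_{b\ge2}(2\Delta d^2e^{-2d})^b=o(1).
\]
Event (2) occurs for some $P$ with probability at most
\[
o(1)+O(e^{2d})\cdot2\Delta d^2e^{-2d}\cdot3de^{-d/2}=o(1).
\]
In both estimates we used $d=\Theta(\sqrt{\log n})$.
\end{proof}

\begin{proposition}\label{prop:only}
W.h.p.\ both of the following hold: $\ex(G)-t(G)\le X_0$; and if $X_1=0$, then every maximum $F_5$-free subhypergraph of $G$ is tripartite.
\end{proposition}

\begin{proof}
Assume that $G$ is typical and $D$-rigid, and that the conclusions of Proposition~\ref{prop:few} and Lemmas~\ref{lem:overlap}, \ref{lem:poor} and~\ref{lem:tau} hold. Let $(H,\pi)$ be optimal. Then $\df(\pi)\le|B|\le D$. So the classes of $S$ lie in different parts of $\pi$, and hence $R\subseteq G_\pi$ and $B\subseteq G_0$. Let $J_1$ be the set of pairs of $J$ that are not poor. Let $B_1$ be the set of edges of $B$ that contain a pair of $J_1$.

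\emph{Edges of $B\setminus B_1$.} By Lemma~\ref{lem:poor}(a) and (b), each of these edges is skew, and its internal pair is poor. Group them by this pair $P$, and let $I_P\subseteq N(P)$ be the nonempty set of third vertices. Call $P$ \emph{cheap} if its group consists of a single edge $e_P$ and $c_R(e_P)\le1$.

Every $(P,I_P)$-copy contains an edge of $M\cap R$. By Lemma~\ref{lem:tau} we can choose a set $M_P\subseteq M$ of edges of these copies with
\[
|M_P|=\begin{cases}c_R(e_P)&\text{if $P$ is cheap,}\\|I_P|+1&\text{otherwise.}\end{cases}
\]
Each edge of $M_P$ meets $P$ and lies inside $Z(P)$. By Lemma~\ref{lem:poor}(c), the sets $M_P$ are disjoint. Let $M_0$ be their union, and note that $|M_P|\le\Delta+1$.

\emph{Edges of $B_1$.} Choose $Q\subseteq J_1$ inside one part of $\pi$, with $|Q|\ge|J_1|/3$. It is sparse because $|Q|\le3D$. Each $P'\in Q$ has more than $\eta d^2$ conflicts contained in $\Gamma$. All but $\Delta$ of them form an $F_5$ with an edge of $B$ containing $P'$. Each such conflict contains an edge of $M$ and lies inside $Z(P')$. Since $Z(P')$ meets at most four poor pairs, at most $4(\Delta+1)$ of these conflicts contain an edge of $M_0$. By Lemma~\ref{lem:overlap} and $\Delta=o(d^2)$,
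\[
|M\setminus M_0|\ge\bigl(\tfrac34\eta d^2-5\Delta-4\bigr)|Q|\ge2\Delta|J_1|\ge2|B_1| .
\]

Combining these bounds with \eqref{eq:id}, we obtain
\[
0\le\ex(G)-t(G)\le-|B_1|+\sum_P\bigl(|I_P|-|M_P|\bigr).
\]
A cheap $P$ contributes $1-c_R(e_P)$ to the sum, and every other $P$ contributes $-1$. So the right-hand side is at most $X_0$. If $X_1=0$, then no $P$ is cheap, and the inequality forces $B=\emptyset$.
\end{proof}

\section{Proofs of the theorems}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $C_0\ge2$ larger than the constant in Theorem~\ref{thm:ABL}. By passing to subsequences, we may assume that $\Lambda_0$ and $\Lambda_1$ converge in $[0,\infty]$, and that one of the following three cases holds for all $n$.

\emph{Case 1: $d>C_0\sqrt{\log n}$.} Here $\Lambda_0,\Lambda_1\to0$, and the result follows from Theorem~\ref{thm:ABL}.

\emph{Case 2: $d<1/100$.} Here $\Lambda_0,\Lambda_1\to\infty$. Put $m=p\binom n3$, so that $m/n\to\infty$. By Chernoff's inequality and a union bound over cuts, w.h.p.\ $|G|=(1+o(1))m$ and $t(G)\le(2/9+o(1))m$. The number of pairs of edges sharing two vertices has mean at most $\frac92dm<m/20$ and variance $O(m)$. Deleting one edge from each such pair leaves an $F_5$-free hypergraph. So w.h.p.\ $\ex(G)\ge0.9m>t(G)$, as required.

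\emph{Case 3: \eqref{eq:range} holds.} By Lemmas~\ref{lem:X} and~\ref{lem:Y}, w.h.p.\ $Y_j=X_j$ if $\Lambda_j$ is bounded, and $Y_j=(1+o(1))\Lambda_j$ if $\Lambda_j\to\infty$. Let $\sigma$ be a maximum cut.

(i) We claim that if $Y_1>0$, then some maximum $F_5$-free subhypergraph is not tripartite. This is clear if $\ex(G)>t(G)$. Otherwise, \eqref{eq:cost} with $W=G_\sigma$ gives an $F_5$-free $H\subseteq G$ that has $t(G)=\ex(G)$ edges and contains a skew edge. If $H$ were tripartite, its partition would be a maximum cut of $G$. But a skew edge crosses no maximum cut. This proves the claim, and with it (i) when $\Lambda_1\to\infty$.

If $\Lambda_1$ is bounded, then so is $\Lambda_0$. By the claim and Proposition~\ref{prop:only}, the event in (i) agrees with $\{X_1=0\}$ outside an event of probability $o(1)$. Lemma~\ref{lem:X} gives $\P(X_1=0)=e^{-\Lambda_1}+o(1)$.

(ii) If $\Lambda_0\to\infty$, then w.h.p.\ $Y_0>0$, and so $\ex(G)>t(G)$ by \eqref{eq:cost}. Suppose that $\Lambda_0\to\lambda<\infty$. W.h.p.\ the $Y_0=X_0$ edges of cost zero are pairwise disjoint. Any two edges of $F_5$ intersect, so by \eqref{eq:cost} adding all of them to $G_\sigma$ creates no $F_5$. Together with Proposition~\ref{prop:only}, this shows that w.h.p.\ $\ex(G)-t(G)=X_0$. Lemma~\ref{lem:X} completes the proof.
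\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:below}]
Here $d^2=(c^2/9)\log n$, so $\Lambda_0=n^{2-c^2/9+o(1)}\to\infty$. By Lemmas~\ref{lem:X} and~\ref{lem:Y}, w.h.p.\ $Y_0=(1+o(1))\Lambda_0$. Each edge of a typical $G$ lies in $O(\log^2n)$ copies of $F_5$. We can therefore greedily choose $\Omega(Y_0/\log^2n)$ of the edges counted by $Y_0$, no two of which lie in a common copy. By \eqref{eq:cost}, adding them to $G_\sigma$, for a maximum cut $\sigma$, creates no $F_5$.

Combining this with \eqref{eq:id} and Proposition~\ref{prop:few}, for every fixed $\gamma>0$, w.h.p.\ every optimal $(H,\pi)$ satisfies
\[
n^{2-c^2/9-o(1)}\le\ex(G)-t(G)\le|B|\le d^2\,n^{2-c^2/9+\gamma}.
\]
Since $|B|$ is the least number of edges whose deletion makes $H$ tripartite, the theorem follows.
\end{proof}

\end{document}
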